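\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amssymb}
\usepackage[svgnames]{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=Navy,breaklinks=true}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\title{The price of a complementary dual is $\lceil k/2\rceil$ coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A linear code is LCD if it meets its dual trivially. This condition is known to restrict the parameters of a code only for binary codes, ternary codes, and quaternary codes with the Hermitian product. We determine its largest possible cost in all three cases and in every dimension $k\geqslant3$. A shortest LCD code is at most $\lceil k/2\rceil$ coordinates longer than a shortest linear code of the same dimension and distance, and this is attained whenever $q^{k-1}$ divides the distance. For large lengths, the greatest loss in minimum distance is $\lceil k/3\rceil$ when $q=3,4$; when $q=2$ it is $\lceil k/4\rceil$, increased by one if $k\equiv4\pmod8$. We also obtain the exact minimum length of LCD codes for infinite families of distances in every dimension. The lower bounds come from the function that measures the excess of a codeword weight over the minimum distance. The parameters determine its mean, and the inner product determines its second derivative. Restrictions to affine hyperplanes bound the rank of the inner product in terms of that mean. In the binary case, equality forces a configuration of complete graphs of odd order.
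\end{abstract}
\maketitle

\section{Introduction}

Throughout, $q\in\{2,3,4\}$. An $[n,k,\geqslant d]_q$ \emph{code} is a $k$-dimensional subspace of $\F_q^n$ whose nonzero words have Hamming weight at least $d$. We use the \emph{inner product} $\langle u,v\rangle:=\sum_iu_i\overline{v_i}$, where $\bar z=z$ for $q=2,3$ and $\bar z=z^2$ for $q=4$. The \emph{hull} of a code $C$ is $C\cap C^\perp$. A code with zero hull is called \emph{linear complementary dual}, or \emph{LCD}. Let $n_q(k,d)$ be the least $n$ for which an $[n,k,\geqslant d]_q$ code exists, and let $d_q(n,k)$ be the greatest such $d$. The same quantities for LCD codes are denoted by $N_q(k,d)$ and $D_q(n,k)$.

LCD codes were introduced by Massey~\cite{Massey92} and are used against side-channel attacks~\cite{CG16}. Carlet, Mesnager, Tang, Qi, and Pellikaan~\cite{CMTQP18} proved that every linear code is equivalent to an LCD code when the field has more than three elements, or more than four in the Hermitian case. This leaves the problem of how much is lost over the three fields considered here. Optimal LCD codes of arbitrary length have been studied one dimension at a time: binary codes up to dimension five in~\cite{GKLRW18,HS19,AHS21a,AHS21b,LLFS24}, ternary codes up to dimension four in~\cite{AHS21a,AHS21b}, and quaternary codes of dimension three in~\cite{AHS20}. For large lengths, the loss in distance in those cases is at most two. In general one can append a coordinate for each dimension of the hull~\cite{AHKL26}, which gives $N_q(k,d)\leqslant n_q(k,d)+k$. To our knowledge, it was not known whether the loss is bounded independently of $k$. We determine its maximum.

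\begin{theorem}\label{thm:main}
For $q\in\{2,3,4\}$, $k\geqslant3$, and $d\geqslant1$,
\[
 N_q(k,d)\leqslant n_q(k,d)+\lceil k/2\rceil.
\]
Equality holds whenever $q^{k-1}$ divides $d$.
\end{theorem}

The equality statement is a special case of two bounds valid for every $d$. Write
\begin{equation}\label{eq:notation}
 d=\sigma q^{k-1}-e,\qquad \sigma\geqslant1,\qquad 0\leqslant e<q^{k-1},\qquad
 \theta:=\frac{q^k-1}{q-1}.
\end{equation}
Let $T_\ell$ be the set of sums $\sum_ij_i(j_i+1)$ with integers $j_i\geqslant0$ satisfying $\sum_ij_i\leqslant\ell$. Put $E_k:=T_{k/2}$ for even $k$, and $E_k:=T_{(k-1)/2}+\{0,1\}$ for odd $k$.

\begin{theorem}\label{thm:binary}
For $q=2$ and $k\geqslant3$,
\[
 N_2(k,d)\geqslant2d-\sigma+\lceil k/2\rceil,
\]
with equality if and only if $e\in E_k$. If $k$ is even and $e-1\in E_k$, the left side exceeds the right side by exactly one.
\end{theorem}

\begin{theorem}\label{thm:nonbinary}
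For $q\in\{3,4\}$ and $k\geqslant3$, we have $(q-1)N_q(k,d)\geqslant qd-\sigma+k$. If $e\leqslant k$, then
\[
 N_q(k,d)=\sigma\theta-e+\lceil(k-e)/2\rceil.
\]
\end{theorem}

Theorem~\ref{thm:binary} determines $N_2(k,d)$ for all $\sigma$ and all $e\leqslant(\frac14-o(1))k^2$. The same methods give the greatest value of $d_q(n,k)-D_q(n,k)$ for large $n$ (Proposition~\ref{prop:distance}). For example,
\[
 D_2(511,9)=253,\qquad d_2(511,9)=256.
\]
We do not determine $N_q(k,d)$ for every residue $e$; Section~\ref{sec:consequences} describes the range that is covered.

\subsection*{Proof outline}
Let $V:=\F_q^k$ be the message space of a code, and let $w(x)$ be the weight of the codeword of $x$. The \emph{excess function} equals $w(x)-d$ for $x\ne0$ and $e$ for $x=0$. It is nonnegative, and its mean is $\delta/q$, where $\delta:=(q-1)n-qd+\sigma$. Its second derivative, reduced modulo $4$, $3$, or $2$, records the inner product of codewords. This form is nondegenerate exactly when the code is LCD.

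A nonconstant excess function has an affine hyperplane on which its mean is smaller by at least $1/q$. Passing to a hyperplane lowers the rank of the form by at most two. Iteration gives the binary bound (Lemma~\ref{lem:slice}), and refinements give the other two (Lemmas~\ref{lem:ternary} and~\ref{lem:quaternary}). In the binary equality case, restrictions of codimension two and four show that the nonzero Fourier coefficients lie on the edges of complete graphs of odd order (Proposition~\ref{prop:equality}). For the upper bounds, we replace one coordinate by two whose sum is the original. No weight decreases, and the hull loses two dimensions (Lemma~\ref{lem:operations}).

The strategy is taken from the exclusion of a binary $[65,9,29]$ code by Tang and Fan~\cite{TF26}. They express a derivative of the weight through the inner product, bound the number of heavy words by moments, and obtain a conflicting lower bound from affine subspaces on which the form is nondegenerate. We use the second derivative in place of their fourth, and repeat the slicing in arbitrary dimension. Passing to the better of two parallel hyperplanes is a standard step for the Max-Lin problem~\cite{CGJKR10}, and Lemma~\ref{lem:slice} is related to Edwards's bound on maximum cuts~\cite{Edwards73}. Shortening at a repeated coordinate while tracking the hull, as in Lemma~\ref{lem:quaternary}, is used in dimension five in~\cite{LLFS24}. The closure rule in Section~\ref{sec:equality} is that of a cotriangular space~\cite{Hall89}. None of the proofs depends on these papers.

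\section{The excess function and its polar form}\label{sec:excess}

Fix $k\geqslant3$ and an $[n,k,\geqslant d]_q$ code $C$ with encoding map $c\colon V\to C$. Zero coordinates affect neither weights nor inner products, so we discard them when proving lower bounds. Multiplying a coordinate by a nonzero scalar $\lambda$ has no effect either, because $\lambda\bar\lambda=1$.

A \emph{point} is a nonzero functional on $V$ up to scalars; we fix a representative $s$ of each of the $\theta$ points. Let $m(s)$ be the number of coordinates equal to $s$, and put $a(s):=\sigma-m(s)$. The \emph{simplex code} has every point once as a coordinate, and its nonzero words have weight $q^{k-1}$. Define
\begin{equation}\label{eq:excess}
 f(x):=e-\sum_sa(s)\,\mathbf{1}_{s(x)\ne0}.
\end{equation}
Then $f(0)=e$, and $f(x)=e-\sigma q^{k-1}+w(x)=w(x)-d$ for $x\ne0$. Hence $f\geqslant0$. Since $\sum_sa(s)=\sigma\theta-n$, the mean of $f$ is $\delta/q$, where
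\begin{equation}\label{eq:delta}
 \delta:=(q-1)n-qd+\sigma=qe-(q-1)(\sigma\theta-n).
\end{equation}
In particular, $\delta\geqslant0$.

Put $B(x,y):=\langle c(x),c(y)\rangle$. Its \emph{radical} $\{x:B(x,\cdot)=0\}$ is mapped onto the hull by $c$. The weights of the simplex code are divisible by $4$, $3$, or $2$ for $q=2$, $3$, or $4$, respectively, so its inner product vanishes identically. Therefore
\begin{equation}\label{eq:form}
 B(x,y)=-\sum_sa(s)\,s(x)\overline{s(y)}.
\end{equation}

For a function $F$ on an affine space, write $D_yF(x):=F(x+y)-F(x)$. On a binary vector space, put $\chi_s(x):=(-1)^{s(x)}$. We call a function $p$ on such a space \emph{integral} if
\[
 p=\sum_sg(s)\chi_s\qquad\text{with all }g(s)\in\mathbb{Z},
\]
where $s$ now ranges over all linear functionals. The mean of $p$ is $g(0)$. Its \emph{polar form} is
\[
 B_p(y,z):=\sum_sg(s)\,s(y)s(z)\in\F_2,
\]
so that $D_yD_zp\equiv4B_p(y,z)\pmod8$. The restriction of $p$ to an affine subspace, with any choice of origin, is again integral. Its polar form is the restriction of $B_p$ to the direction space.

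For $q=2$, equations~\eqref{eq:excess}--\eqref{eq:form} show that
\begin{equation}\label{eq:binaryp}
 p:=2f=\delta+\sum_{s\ne0}a(s)\chi_s
\end{equation}
is nonnegative and integral, with mean $\delta$, polar form $B$, and $p(0)=2e$.

\section{Coordinate operations and upper bounds}\label{sec:upper}

Let $R$ be the radical of $B$. Suppose that the functionals $s_1,\ldots,s_r$ have linearly independent restrictions to $R$, and let $M$ be an invertible symmetric or Hermitian matrix of order $r$. Then the form
\begin{equation}\label{eq:perturb}
 B(x,y)+\sum_{i,j}M_{ij}\,s_i(x)\overline{s_j(y)}
\end{equation}
has a radical of dimension $\dim R-r$. Indeed, let $x$ lie in that radical. Letting $y$ range over $R$ gives $\sum_iM_{ij}s_i(x)=0$ for all $j$. Thus all $s_i(x)$ vanish, and then $x\in R$. The converse is immediate.

Let $t_q(m)$ be the largest number of pairs of unequal entries in an $m$-tuple over $\F_q$. Thus $t_q(2)=1$, $t_2(2j+1)=j(j+1)$, and $t_3(m)=\lfloor m^2/3\rfloor$.

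\begin{lemma}\label{lem:operations}
Let $C$ be an $[n,k,\geqslant d]_q$ code whose hull has dimension $h$.
\begin{enumerate}
\item There is an LCD $[n+\lceil h/2\rceil,k,\geqslant d]_q$ code.
\item Suppose that every point is a coordinate of $C$. Let $m_1,m_2,\ldots$ be finitely many integers, each equal to $2$ or greater than $2$ and prime to $q$. Assume that $\rho:=\sum_i(m_i-1)\leqslant h$ and $t:=\sum_it_q(m_i)<d$. Then there is an LCD code of dimension $k$, distance at least $d-t$, and length
\[
 n-\sum_i\binom{m_i}2+\Bigl\lceil\frac{h-\rho}2\Bigr\rceil.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $h\geqslant2$. The coordinates have no common nonzero zero, so some coordinate $s_1$ does not vanish on $R$. Choose a functional $s_2$ such that $s_1,s_2$ are independent on $R$, and replace $s_1$ by the two coordinates $s_2$ and $s_1-s_2$. If $s_1(x)\ne0$, one of the new coordinates is nonzero at $x$. Hence no weight decreases. The new form is~\eqref{eq:perturb} with
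\[
 M=\begin{pmatrix}0&-1\\-1&2\end{pmatrix},
\]
so one extra coordinate lowers $h$ by two. If $h=1$, append a coordinate that does not vanish on $R$. This proves~(1).

For~(2), choose $\rho$ functionals independent on $R$, and divide them into groups of sizes $m_i-1$. For a group $s_1,\ldots,s_{m-1}$, put $s_0:=0$ and delete one copy of each coordinate $s_u-s_v$ with $0\leqslant u<v<m$. All the deleted points are distinct. The group lowers any weight by at most $t_q(m)$. It contributes a diagonal block $-(mI-J)$ of order $m-1$ to the matrix in~\eqref{eq:perturb}, where $J$ is the all-one matrix. This block has determinant $\pm m^{m-2}\ne0$. The resulting code has a hull of dimension $h-\rho$, and~(1) applies.
\end{proof}

Part~(1), applied to a shortest linear code, proves the inequality in Theorem~\ref{thm:main}.

Now apply part~(2) to $\sigma$ copies of the simplex code, for which $h=k$. For $q=2$ and $e=\sum_ij_i(j_i+1)\in T_{\lfloor k/2\rfloor}$, take $m_i=2j_i+1$ for each nonzero $j_i$. Since $\binom{2j+1}2=2j(j+1)-j$, the length is
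\[
 \sigma\theta-2e+\lceil k/2\rceil=2d-\sigma+\lceil k/2\rceil.
\]
If $k$ is odd, one further group with $m=2$ increases $e$ by one and decreases the length by two. For any $q$ and $e\leqslant k$, we may instead take $e$ groups with $m=2$. Consequently,
\begin{equation}\label{eq:upper}
\begin{aligned}
 N_2(k,d)&\leqslant2d-\sigma+\lceil k/2\rceil&&\text{if }e\in E_k,\\
 N_q(k,d)&\leqslant\sigma\theta-e+\lceil(k-e)/2\rceil&&\text{if }e\leqslant k.
\end{aligned}
\end{equation}

\section{Lower bounds from affine hyperplanes}\label{sec:lower}

We repeatedly use the fact that restriction to a hyperplane lowers the rank of a symmetric or Hermitian form by at most two. The rank is unchanged if the hyperplane does not contain the radical.

\begin{lemma}\label{lem:slice}
Let $p$ be a nonnegative integral function with mean $\delta$. Then $\rank B_p\leqslant2\delta$. If $p$ is even-valued and $B_p$ is not alternating, then $\rank B_p\leqslant2\delta-1$.
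\end{lemma}
\begin{proof}
We induct on the dimension. If $p$ is constant, then $B_p=0$. Otherwise choose $s\ne0$ with $g(s)\ne0$. The means of $p$ on the two cosets of $\ker s$ are $\delta\pm g(s)$, so one of them is at most $\delta-1$. The induction hypothesis on that coset gives $\rank B_p-2\leqslant2(\delta-1)$.

For the second assertion, put $s_0:=\sum_sg(s)s$. Then $B_p(x,x)=s_0(x)$, so $s_0\ne0$. Moreover $p(x)\equiv p(0)+2s_0(x)\pmod4$. Hence $p\equiv2\pmod4$ on exactly one coset $H$ of $\ker s_0$, and $p\geqslant2$ there. Since $2\cdot\mathbf{1}_H=1\pm\chi_{s_0}$, the function
\begin{equation}\label{eq:evenpart}
 p':=p-2\cdot\mathbf{1}_H
\end{equation}
is nonnegative and integral, with mean $\delta-1$. Its polar form $B_p(y,z)+s_0(y)s_0(z)$ is alternating and has rank at least $\rank B_p-1$. Apply the first assertion to $p'$.
\end{proof}

For a binary LCD code, Lemma~\ref{lem:slice} and~\eqref{eq:binaryp} give $\delta\geqslant\lceil k/2\rceil$. This is the inequality in Theorem~\ref{thm:binary}.

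Over $\F_3$, consider functions on an affine space of the form
\begin{equation}\label{eq:ternaryclass}
 F(x)=c+\sum_s\varphi_s(s(x)),\qquad c\in\mathbb{Z},\quad \varphi_s\colon\F_3\to\mathbb{Z},
\end{equation}
with one term for each point $s$, after a choice of origin. This class is closed under restriction to affine subspaces. Modulo $3$, such a function is a polynomial of degree at most two. Thus $B_F(y,z):=D_yD_zF\bmod3$ is a symmetric bilinear form, and $D_yF$ is constant modulo $3$ for $y$ in its radical. Put $\nu(F):=\rank B_F+1$ if one of these constants is nonzero, and $\nu(F):=\rank B_F$ otherwise.

\begin{lemma}\label{lem:ternary}
A nonnegative function $F$ of the form~\eqref{eq:ternaryclass} has mean at least $\nu(F)/3$.
\end{lemma}
\begin{proof}
We induct on the dimension and may assume $\nu(F)>0$, so that some $\varphi_s$ is nonconstant. For any such $s$, let $b$ minimize $\varphi_s$. Every other point is equidistributed on the hyperplane $s=b$. Hence the mean on that hyperplane is smaller than the mean of $F$ by $\kappa/3$, where
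\[
 \kappa:=\sum_{b'\in\F_3}\bigl(\varphi_s(b')-\varphi_s(b)\bigr)\geqslant1.
\]
It suffices to choose $s$ and $b$ so that restriction lowers $\nu$ by at most $\kappa$.

Suppose that $D_yF\not\equiv0\pmod3$ for some $y$ in the radical. Then some $s$ with nonconstant $\varphi_s$ has $s(y)\ne0$. Restriction to $s=b$ preserves the rank, so $\nu$ drops by at most one.

Otherwise $\nu(F)=\rank B_F$. Take any $s$ with nonconstant $\varphi_s$. We are done unless $\kappa=1$ and the rank drops by two. In that case $\varphi_s$ has two minimizers, and the radical of the form on $\ker s$ contains a vector $z$ outside the radical of $B_F$. The functional $B_F(z,\cdot)$ is a nonzero multiple of $s$, and it is the linear part of $D_zF$ modulo $3$. Thus $D_zF$ takes three different constant values modulo $3$ on the three levels of $s$. It is nonzero on at least one of the two minimizing levels, and on that level $\nu=\rank B_F-1$.
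\end{proof}

\begin{lemma}\label{lem:quaternary}
Let $q=4$, and let $f$ be a nonnegative function of the form~\eqref{eq:excess}, with arbitrary integers $a(s)$, on a space of any dimension. If $f$ has mean $\delta/4$ and the form~\eqref{eq:form} has rank $\rho$, then
\[
 \delta\geqslant\rho\qquad\text{and}\qquad2\delta\geqslant3\rho-e.
\]
\end{lemma}
\begin{proof}
Let $\Tr\colon\F_4\to\F_2$ be the trace. For $u,v\in\F_4$,
\begin{equation}\label{eq:trace}
 4\cdot\mathbf{1}_{u\ne0}=3-\sum_{\lambda\ne0}(-1)^{\Tr(\lambda u)},\qquad
 \sum_{\lambda\ne0}\Tr(\lambda u)\Tr(\lambda v)=\Tr(u\bar v).
\end{equation}
Hence $4f$ is integral on the underlying binary space, with mean $\delta$ and polar form $\Tr B$. This form has rank $2\rho$ over $\F_2$, so Lemma~\ref{lem:slice} gives $\delta\geqslant\rho$.

We prove the second bound by induction on the dimension. If some $a(s)$ is negative, restrict to $\ker s$ and collect proportional functionals. The restriction has the form~\eqref{eq:excess} with the same $e$. The value of $\delta$ drops by $3\lvert a(s)\rvert\geqslant3$ and the rank by at most two, so the bound follows. If all $a(s)$ are nonnegative, there are $\rho$ independent points with $a(s)\geqslant1$. Choose $x$ at which none of them vanishes. Then $0\leqslant f(x)\leqslant e-\rho$, and therefore $2\delta\geqslant2\rho\geqslant3\rho-e$.
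\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonbinary}]
Let $C$ be an LCD code. For $q=3$, equations~\eqref{eq:excess} and~\eqref{eq:form} give $f(x)\equiv e+B(x,x)\pmod3$. Thus $B_f=2B$ has rank $k$, and Lemma~\ref{lem:ternary} gives $\delta\geqslant k$. For $q=4$, the same inequality follows from Lemma~\ref{lem:quaternary}. This proves the first assertion.

Write $n=\sigma\theta-e+u$, so that $\delta=e+(q-1)u$ by~\eqref{eq:delta}. For $q=3$ use $\delta\geqslant k$, and for $q=4$ use $2\delta\geqslant3k-e$. Both give $u\geqslant(k-e)/2$, which matches~\eqref{eq:upper} when $e\leqslant k$.
\end{proof}

If $e=0$, then $n_q(k,d)=\sigma\theta$, by $\delta\geqslant0$ and the repeated simplex code. The lower bounds just proved give $N_q(k,d)\geqslant\sigma\theta+\lceil k/2\rceil$ for all three fields. Theorem~\ref{thm:main} follows.

\section{The case of equality}\label{sec:equality}

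We now classify the functions with alternating polar form that attain the bound in Lemma~\ref{lem:slice}.

\begin{proposition}\label{prop:equality}
Let $p$ be a nonnegative integral function with mean $\delta$, and suppose that $B_p$ is alternating of rank $2\delta$. Then
\[
 p=\sum_i\frac{G_i^2-1}2,
\]
where $G_i$ is a sum of $2j_i+1$ signed characters and $\sum_ij_i=\delta$. In particular, $p(0)/2\in T_\delta$.
\end{proposition}
\begin{proof}
Let $V$ be the domain of $p$, and put $S:=\{s\ne0:g(s)\ne0\}$. Every $s\in S$ vanishes on the radical of $B_p$. Otherwise, a coset of $\ker s$ would have rank $2\delta$ and mean less than $\delta$, contrary to Lemma~\ref{lem:slice}. After passing to the quotient, we may assume that $B_p$ is nondegenerate and $\dim V=2\delta$. It identifies $V$ with $V^*$ and induces a nondegenerate alternating form $(\cdot,\cdot)$ on $V^*$.

Let $K$ be a subspace of $V^*$. On the annihilator of $K$, the form $B_p$ has rank $2\delta-\dim K-\dim(K\cap K^\perp)$. On the coset of that annihilator through $x$, the mean of $p$ is $\sum_{s\in K}g(s)\chi_s(x)$. Thus Lemma~\ref{lem:slice} gives
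\begin{equation}\label{eq:local}
 \sum_{s\in K\setminus\{0\}}g(s)\chi_s(x)\geqslant-\frac{\dim K+\dim(K\cap K^\perp)}2
 \qquad(x\in V).
\end{equation}
Taking $\dim K=1$ shows that $g(s)=\pm1$ on $S$. Call $s,t\in S$ \emph{neighbors} if $(s,t)=1$. For such a pair, take $K=\langle s,t\rangle$ and choose $x$ with $\chi_s(x)=-g(s)$ and $\chi_t(x)=-g(t)$. We obtain
\begin{equation}\label{eq:closure}
 s,t\in S,\quad(s,t)=1\qquad\Longrightarrow\qquad s+t\in S,\quad g(s+t)=g(s)g(t).
\end{equation}

The definition of $B_p$ translates into $t=\sum_{s\in S}(s,t)s$ for every $t\in V^*$. In particular, $S$ spans $V^*$. For $t\in S$, the neighbors of $t$ occur in pairs $\{s,s+t\}$, each with sum $t$. The number of these pairs is therefore odd:
\begin{equation}\label{eq:degree}
 \lvert\{s\in S:(s,t)=1\}\rvert\equiv2\pmod4\qquad(t\in S).
\end{equation}

It follows that $S$ contains no three points $v,s,v+s$ with $(v,s)=0$. Indeed, let $y$ be a neighbor of such a point $v$. Then $y$ is a neighbor of $s$ or of $v+s$, so~\eqref{eq:closure} puts all of $y+\langle v,s\rangle$ among the neighbors of $v$. Their number would be divisible by four, contrary to~\eqref{eq:degree}.

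Fix $t\in S$ and a neighbor $s$ of $t$. Each pair $\{y,y+t\}$ of neighbors of $t$ contains exactly one neighbor of $s$. So $s$ and $t$ have an odd number of common neighbors, one of which is $s+t$. Let $X$ consist of $s$, $t$, and their common neighbors other than $s+t$. Then $\lvert X\rvert=2j$ for some $j\geqslant1$. We claim that any two elements of $X$ are neighbors.

Suppose instead that $y,y'\in X\setminus\{s,t\}$ are distinct and $(y,y')=0$. Put
\[
 u:=y+s+t,\qquad u':=y'+s+t,\qquad U:=\langle u,u'\rangle,\qquad L:=\langle s,t\rangle.
\]
Then $\dim U=2$, and $U$ is orthogonal to both $U$ and $L$. For this step, translate $p$ so that $g(s)=g(t)=1$; this changes neither $S$ nor the hypotheses. Thus $g=1$ on $L\setminus\{0\}$. If $v\in U$ and one of the three points $v+z$, $z\in L\setminus\{0\}$, lies in $S$, then~\eqref{eq:closure} shows that all three do and that they have a common coefficient $\gamma(v)$. This applies to $v=0,u,u'$. Since $(u+s,u'+t)=1$, it also applies to $u+u'$, and $\gamma(u+u')=\gamma(u)\gamma(u')$. Hence $\gamma$ is a character of $U$. No nonzero $v\in U$ lies in $S$, because $v,s,v+s$ would form an excluded triple.

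Choose $x$ with $\chi_v(x)=\gamma(v)$ for all $v\in U$ and $\chi_s(x)=-1$. For $K=U+L$, the left side of~\eqref{eq:local} is
\[
 \sum_{v\in U}\gamma(v)\chi_v(x)\sum_{z\in L\setminus\{0\}}\chi_z(x)=-4,
\]
while the right side is $-(4+2)/2=-3$. This contradiction proves the claim.

Write $X=\{y_1,\ldots,y_{2j}\}$ and $y_0:=0$. The Gram matrix of $X$ is $I+J$ of even order, which is invertible. So $X$ is a basis of a nondegenerate subspace. By~\eqref{eq:closure}, the set
\[
 Y:=\{y_u+y_v:0\leqslant u<v\leqslant2j\}
\]
lies in $S$, and by construction it contains every neighbor of $t$. For $y\in Y$, the isometry $z\mapsto z+(z,y)y$ preserves $S$. If $y=y_u+y_v$, it acts on $Y$ by interchanging the indices $u$ and $v$. These isometries are transitive on $Y$, so $Y$ contains every neighbor of each of its elements. Thus $Y$ is a connected component of the neighbor graph. With the original coefficients $g$, put $G:=1+\sum_{y\in X}g(y)\chi_y$. The sign rule in~\eqref{eq:closure} gives
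\[
 \frac{G^2-1}2=j+\sum_{y\in Y}g(y)\chi_y.
\]

The components span mutually orthogonal nondegenerate subspaces whose sum is $V^*$. Hence $\sum_i2j_i=2\delta$, and summing over the components gives the formula for $p$. Finally, $\lvert G_i(0)\rvert=2j_i'+1$ with $0\leqslant j_i'\leqslant j_i$, so $p(0)/2=\sum_ij_i'(j_i'+1)\in T_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
The inequality was proved in Section~\ref{sec:lower}, and~\eqref{eq:upper} gives equality when $e\in E_k$. Conversely, suppose that a binary LCD code has $\delta=\lceil k/2\rceil$, and let $p$ be as in~\eqref{eq:binaryp}.

If $k$ is even, then $B$ is alternating by the second assertion of Lemma~\ref{lem:slice}. Proposition~\ref{prop:equality} gives $e=p(0)/2\in T_{k/2}$. If $k$ is odd, the nondegenerate form $B$ cannot be alternating. The function $p'$ in~\eqref{eq:evenpart} then has mean $(k-1)/2$ and an alternating polar form of rank $k-1$. Since $p'(0)/2\in\{e,e-1\}$, Proposition~\ref{prop:equality} again gives $e\in E_k$.

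Finally, let $k$ be even and $e-1\in E_k$. Then $e$ is odd, so $e\notin E_k$ and the inequality is strict. Take an LCD code attaining the bound for distance $d+1$, and delete a coordinate $s$. The original form $B$ is alternating. If $x$ lies in the radical of the new form, then $0=B(x,x)+s(x)^2=s(x)$, so $B(x,\cdot)=0$ and $x=0$. The new code is therefore LCD, with distance at least $d$ and length $2d-\sigma+k/2+1$.
\end{proof}

\section{Consequences for distances and exact values}\label{sec:consequences}

Put $\gamma_3(k):=\gamma_4(k):=\lceil k/3\rceil$, and
\[
 \gamma_2(k):=\min\{2a+b:a\geqslant0,\ b\in\{0,1\},\ 8a+3b\geqslant k\}
 =\lceil k/4\rceil+\mathbf{1}_{k\equiv4\ (\mathrm{mod}\ 8)}.
\]

\begin{proposition}\label{prop:distance}
Let $k\geqslant3$. If $n\geqslant(q^k+1)\theta$, then
\[
 d_q(n,k)-D_q(n,k)\leqslant\gamma_q(k).
\]
The difference equals $\gamma_q(k)$ for every positive multiple $n$ of $\theta$. For all $n\geqslant k$, it is at most $\lceil k/2\rceil$.
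\end{proposition}
\begin{proof}
Take a code of distance $d=d_q(n,k)$ and discard its zero coordinates. Repeated simplex codes give $d\geqslant\lfloor n/\theta\rfloor q^{k-1}$. Hence $\sigma\geqslant q^k+1$ and
\[
 \delta<(q-1)\Bigl(n-\frac{d\theta}{q^{k-1}}\Bigr)+1\leqslant q^k.
\]
The mean of $f$ on the hyperplane $s=1$ is $(\delta-a(s))/q$, so $a(s)\leqslant\delta<\sigma$. Thus every point is a coordinate, and Lemma~\ref{lem:operations}(2) applies. Let $h$ be the dimension of the hull. For $q=3,4$, use $\lceil h/3\rceil$ groups with $m=2$. For $q=2$, write $\gamma_2(h)=2a+b$ and use $a$ groups with $m=3$ and $b$ groups with $m=2$. In each case $\rho=t=\gamma_q(h)\leqslant h$, and the length does not increase. After appending zero coordinates, we have an LCD code of length $n$ and distance at least $d-\gamma_q(k)$.

Now let $n=\sigma\theta$, so that $d_q(n,k)=\sigma q^{k-1}$. We seek the least $e$ with $N_q(k,\sigma q^{k-1}-e)\leqslant n$. For $e\leqslant k$, Theorems~\ref{thm:binary} and~\ref{thm:nonbinary} turn this condition into
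\[
 2e\geqslant\lceil k/2\rceil+\mathbf{1}_{k\text{ even},\ e\text{ odd}}\quad(q=2),
 \qquad 3e\geqslant k\quad(q=3,4).
\]
The least solution is $\gamma_q(k)$.

The last assertion is trivial if $d_q(n,k)\leqslant\lceil k/2\rceil$. Otherwise delete $\lceil k/2\rceil$ coordinates of an optimal code and apply Lemma~\ref{lem:operations}(1).
\end{proof}

We next describe the residues covered by Theorem~\ref{thm:binary}. For even $e$, choose $j$ maximal with $j(j+1)\leqslant e$. The remainder is at most $2j$. Treat it in the same way with some $j'\leqslant\sqrt{2j}$, and write what is left as a sum of at most $j'$ twos. This shows that $e\in T_\ell$ whenever $\sqrt e+3e^{1/4}\leqslant\ell$. For every $e$ with $\sqrt e+3e^{1/4}\leqslant\lfloor k/2\rfloor$, it follows that
\[
 N_2(k,d)=2d-\sigma+\lceil k/2\rceil+\mathbf{1}_{k\text{ even},\ e\text{ odd}}.
\]

Further values follow from the characterization of equality. Suppose that $\sigma\geqslant2$, $e\notin E_k$, and $e-2^u\in E_k$ for some $2\leqslant u\leqslant k-2$. In the construction for~\eqref{eq:upper}, first delete one copy of every point of a subspace of $V^*$ of dimension $u+1$. This leaves the form unchanged, lowers the distance by at most $2^u$, and retains every point. Hence $N_2(k,d)=2d-\sigma+\lceil k/2\rceil+1$. These formulas and Theorem~\ref{thm:binary} cover every residue for $k\leqslant5$ when $\sigma\geqslant2$, so they recover the results of~\cite{HS19,AHS21a,AHS21b,LLFS24} for such distances.

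For $q=3$, suppose that $e=\sum_i(m_i^2-1)/3$, where the $m_i\geqslant2$ are prime to $3$ and $\sum_i(m_i-1)\leqslant k$. Lemma~\ref{lem:operations}(2) gives an LCD code with $\delta\in\{k,k+1\}$. By Theorem~\ref{thm:nonbinary}, therefore, $N_3(k,d)=\lceil(3d-\sigma+k)/2\rceil$.

Finally, let $C\subseteq\F_4^n$ be an additive code of size $4^k$, $k\geqslant2$, and distance $d$, on which $\Tr\langle\cdot,\cdot\rangle$ is nondegenerate. Such codes describe entanglement-assisted stabilizer codes with maximal entanglement~\cite{LBW13}. Replace each coordinate $u$ by $(\Tr(\lambda u))_{\lambda\ne0}$. By~\eqref{eq:trace}, the result is a binary LCD $[3n,2k,\geqslant2d]_2$ code, so
\[
 3n\geqslant4d-\lceil d/4^{k-1}\rceil+k.
\]
This exceeds the Plotkin bound $3n\geqslant4d-d/4^{k-1}$ by more than $k-1$. For $k\geqslant3$, Theorem~\ref{thm:nonbinary} shows that it is attained whenever $d\equiv-k\pmod{4^{k-1}}$.

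\end{document}
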